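\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sli}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\Obar}{\overline{\mathbb{O}_{\mathrm{min}}(\mathfrak{sl}_n)}}
\newcommand{\vac}{|0\rangle}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
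\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\title[$L_1(\mathfrak{psl}_{n|n})$ from free fields]{$L_1(\mathfrak{psl}_{n|n})$ from free fields: a short computation of a BRST reduction and its associated variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferrari and Suter proved that the $U(1)$ BRST reduction of $n$ beta-gamma systems and $n$ complex free fermions is $L_1(\psl_{n|n})$, and that its associated variety is the minimal nilpotent orbit closure $\Obar$. We give a short, self-contained proof of both statements for all $n\geq 2$. The first follows from an elementary irreducibility property of the Fock space and the Poincar\'e--Birkhoff--Witt theorem. The second follows from the fact that a fermion squares to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A 3d $\mathcal N=4$ gauge theory, topologically twisted and placed on a half-space, supports a vertex operator algebra (VOA) on its boundary~\cite{CG}. In the A-twist this VOA, denoted $V^A$, is a BRST reduction of symplectic bosons and free fermions. It is a chiral counterpart of the symplectic quotient defining the Higgs branch, and one expects to recover that quotient as its associated variety. The basic test case is SQED[$n$], the $U(1)$ theory with $n\geq2$ hypermultiplets of charge one, whose Higgs branch is
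\[
 \Big\{(p,q)\in\C^n\times\C^n \;\Big|\; \sum_i p_iq_i=0\Big\}/\!\!/\,\C^\times\;\cong\;\Obar .
\]
Building on~\cite{CG}, Beem and Ferrari made the following prediction, and proved its second part for $n=2$.

\begin{conjecture}[\cite{BF}]\label{conj}
For SQED[$n$] there are isomorphisms
\begin{enumerate}
\item $V^A\cong L_1(\psl_{n|n})$ of vertex operator superalgebras;
\item $X_{L_1(\psl_{n|n})}\cong\Obar$ of Poisson varieties.
\end{enumerate}
\end{conjecture}

Ferrari and Suter~\cite{FS} proved the conjecture for $n>2$. For (1) they match two decompositions into singlet and Fock modules. One comes from the bosonisation of $V^A$ in~\cite{BCDN}. The other comes from the description of $L_1(\psl_{n|n})$ as a simple current extension of $L_1(\sli_n)\otimes L_{-1}(\sli_n)$ in~\cite{AMPP,CY}. For (2) they find a singular vector, compute a family of its descendants, compare the outcome with the sheet found in~\cite{AM}, and use~\cite{GK} to show that the variety is not a point.

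More recently, Arakawa, Ferrari and M\"oller~\cite{AFM} showed that $V^A$ is simple and has the Higgs branch as its associated variety for abelian theories with unimodular charge matrix. Their work uses sheaves of $\hbar$-adic vertex algebras and a faithfulness theorem of~\cite{ADS}. The identification with $L_1(\psl_{n|n})$ is credited there to~\cite{FS}.

The purpose of this paper is to prove the following without using any of these results.

\begin{theorem}\label{main}
Both parts of Conjecture~\ref{conj} hold for every $n\geq2$.
\end{theorem}

\begin{corollary}\label{cor}
The VOA $L_1(\psl_{n|n})$ is quasi-lisse for every $n\geq2$.
\end{corollary}

The argument runs as follows. The charge-zero part $F^0$ of the free field algebra is an irreducible $\widehat{\gl}_{n|n}$-module. The gauge current $J$ is the identity matrix in $\gl_{n|n}$, and it has a conjugate current $Y$ spanning a complement to $\sli_{n|n}$. The BRST differential cancels the oscillators of $J$ and $Y$ against the ghosts. We then apply the Poincar\'e--Birkhoff--Witt (PBW) theorem twice. Ordering the negative modes of $Y$ to the left shows that $V^A$ is generated by the $\psl_{n|n}$ currents, and ordering its positive modes to the right shows that $V^A$ is simple. This proves (1). For (2), two currents containing the same free fermion have product zero. Two odd Poisson brackets turn this relation into the $2\times2$ minors that cut out $\Obar$. Conversely, evaluating the free fields at a point of the Higgs branch gives a point of the associated variety.

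Several ingredients have earlier sources, although we prove them all here. The irreducibility of $F^0$ is due to Kac and Wakimoto~\cite[\S3]{KW}. The route to $V^A$ through the charge-zero sector is taken for $n=1$ in~\cite{CG}. For $n=2$, the description of $V^A$ as a commutant modulo $J$ appears in~\cite[\S2.2]{BF}, based on~\cite{CKLR}. The cancellation of oscillators in Proposition~\ref{brst} is standard. It is carried out for a different vertex superalgebra in~\cite[Proposition~4.2]{ACKLS}, where the resulting quotient is also shown to be simple. The null vector we use, and the idea of extracting minors from it with odd currents, are from~\cite{FS}. What we add is the direct passage from the irreducibility of $F^0$ to (1), and a proof of (2) that takes place entirely in $C_2$-algebras.

\section{Preliminaries}

\subsection{Notation \& conventions}
We work over $\C$, fix $n\geq2$, and write $[\cdot,\cdot]$ for the supercommutator. The matrix units of $\gl_{n|n}$ are $E^{i,j}$ with $1\leq i,j\leq 2n$. The supertrace of $E^{i,i}$ is $1$ for $i\leq n$ and $-1$ for $i>n$. Put
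\[
 J=\sum_{i=1}^{2n}E^{i,i},\qquad Y=\frac1{2n}\sum_{i=1}^n\big(E^{i,i}-E^{n+i,n+i}\big).
\]
Then $\gl_{n|n}=\C Y\oplus\sli_{n|n}$ and $\psl_{n|n}=\sli_{n|n}/\C J$, and
\begin{equation}\label{pairing}
 \str(J^2)=\str(Y^2)=0,\qquad \str(JY)=1 .
\end{equation}
The even part of $\psl_{n|n}$ is $\s_+\oplus\s_-$, where $\s_+$ and $\s_-$ are the copies of $\sli_n$ in the upper and lower diagonal blocks.

\subsection{Vertex algebras}
We use the basic theory as presented in~\cite{KacV}, and usually omit the prefix ``super''.

\subsubsection{Affine vertex algebras}
Let $\g$ be $\gl_{n|n}$, $\sli_{n|n}$ or $\psl_{n|n}$. All $\widehat\g$-modules below have level one, meaning that
\begin{equation}\label{affine}
 [x_m,y_{m'}]=[x,y]_{m+m'}+m\,\delta_{m+m',0}\str(xy),\qquad x,y\in\g .
\end{equation}
We write $U_\pm(\g)$ for the enveloping algebra of the span of the $x_m$ with $\pm m>0$. The \textbf{universal affine vertex algebra} $V^1(\g)$ is the module freely generated by a vector $\vac$ that is killed by all $x_m$ with $m\geq0$. Since $\psl_{n|n}$ has dual Coxeter number $0$, the Sugawara construction makes $V^1(\psl_{n|n})$ a VOA. Its unique simple quotient is $L_1(\psl_{n|n})$.

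\subsubsection{Symplectic bosons \& free fermions}
Let $F=\mathrm{Sb}^{\otimes n}\otimes\mathrm{Ff}^{\otimes n}$ be generated by $n$ even pairs $\beta^i,\gamma^i$ and $n$ odd pairs $b^i,c^i$, all of conformal weight $\frac12$. We rename them
\[
 (\phi^i,\psi^i)=(b^i,c^i),\qquad(\phi^{n+i},\psi^{n+i})=(\gamma^i,\beta^i),\qquad 1\leq i\leq n .
\]
Their modes are indexed by $\frac12+\Z$ and satisfy
\[
 [\psi^i_r,\phi^j_s]=\delta_{i,j}\delta_{r+s,0},\qquad[\phi^i_r,\phi^j_s]=[\psi^i_r,\psi^j_s]=0 .
\]
As a vector space, $F$ is the free supercommutative algebra on the negative modes. For $r>0$ the modes $\psi^i_r$ and $\phi^i_r$ act, up to sign, as the derivatives with respect to $\phi^i_{-r}$ and $\psi^i_{-r}$.

By Wick's theorem the currents
\[
 E^{i,j}(z)=\no{\phi^i(z)\psi^j(z)}
\]
satisfy~\eqref{affine} for $\g=\gl_{n|n}$. In particular $J=\sum_{i=1}^n(\no{\gamma^i\beta^i}+\no{b^ic^i})$ is the gauge current of SQED[$n$]. The \textbf{charge-zero sector} $F^0=\ker J_0$ is spanned by the monomials with equally many $\phi$'s and $\psi$'s. It is a $\widehat{\gl}_{n|n}$-submodule of $F$, graded by non-negative integer conformal weights, and its weight-zero space is $\C\vac$.

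\subsubsection{Associated varieties}
For a vertex algebra $V$, let $C_2(V)$ be the span of the vectors $u_{(-m)}v$ with $u,v\in V$ and $m\geq2$. The \textbf{$C_2$-algebra} $R_V=V/C_2(V)$ is a Poisson superalgebra, with product induced by $u_{(-1)}v$ and bracket induced by $u_{(0)}v$. The \textbf{associated variety} $X_V$ is the reduced variety whose points are the algebra homomorphisms $\lambda\colon R_V\to\C$; see~\cite{Ara,Li}. Every such $\lambda$ vanishes on odd elements, since these square to zero. One calls $V$ \textbf{quasi-lisse} if $X_V$ has finitely many symplectic leaves.

We need two standard examples. First, $R_F$ is the free supercommutative algebra on the classes of the $\phi^i$ and $\psi^i$. Second, if $V$ is a quotient of $V^1(\psl_{n|n})$, then $R_V$ is the quotient of $\mathrm{Sym}(\psl_{n|n})$ by a Poisson ideal. In that case $X_V$ is a closed Poisson subvariety of $\s_+^*\times\s_-^*$, invariant under $SL_n\times SL_n$.

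\subsection{The minimal nilpotent orbit of type A}\label{sec:orbit}
We identify $\sli_n^*$ with $\sli_n$ by the trace form. The closure of the \textbf{minimal nilpotent orbit} is
\begin{equation}\label{orbit}
 \Obar=\{Z\in\sli_n\mid\operatorname{rank}Z\leq1\}=\Big\{qp^T\;\Big|\;p,q\in\C^n,\ \sum_ip_iq_i=0\Big\}.
\end{equation}
It has two symplectic leaves, the orbit and the origin.

It is convenient to use as coordinates the elements
\begin{equation}\label{Z}
 Z^{k,i}=[E^{k,1},E^{1,i}]=E^{k,i}+\delta_{k,i}E^{1,1}\in\psl_{n|n},\qquad n<i,k\leq 2n .
\end{equation}
Given $\lambda\in\{0\}\times\s_-^*$, let $Z(\lambda)$ be the $n\times n$ matrix with $(i,k)$ entry $\lambda(Z^{n+k,n+i})$. It is traceless, because $\sum_{k>n}Z^{k,k}$ is congruent modulo $J$ to $nE^{1,1}-\sum_{i\leq n}E^{i,i}\in\s_+$. Moreover $\lambda(x)=\tr(xZ(\lambda))$ for $x\in\s_-$. So $\lambda\mapsto Z(\lambda)$ is the trace form identification of $\s_-^*$ with $\sli_n$.

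\section{BRST cohomology \& the boundary VOA of SQED[$n$]}

Introduce odd ghost fields $\gb,\gc$ of weights $1,0$, with $[\gb_m,\gc_{m'}]=\delta_{m+m',0}$. The relative BRST complex consists of the vectors in the tensor product of $F$ with the ghost system that are killed by $J_0$ and $\gb_0$. Explicitly, the complex and its differential are
\[
 F^0\otimes\Lambda[\gb_{-m},\gc_{-m}]_{m>0},\qquad Q=\sum_{m\neq0}\gc_{-m}J_m ,
\]
where $\gc_m$ acts as $\partial/\partial\gb_{-m}$ for $m>0$.

\begin{definition}
The \textbf{boundary VOA} $V^A$ of SQED[$n$] is the cohomology of this complex. Its conformal vector is the class of the sum of the conformal vectors of $F$ and of the ghosts.
\end{definition}

\subsection{The charge-zero sector}

\begin{proposition}[\cite{KW}]\label{irr}
The $\widehat{\gl}_{n|n}$-module $F^0$ is irreducible.
\end{proposition}

\begin{proof}
Let $M\subseteq F^0$ be a non-zero submodule, and put $h=E^{1,1}$. The vector
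\[
 \tfrac12h_{-1}h_{-1}\vac=\tfrac12\big(\phi^1_{-3/2}\psi^1_{-1/2}+\psi^1_{-3/2}\phi^1_{-1/2}\big)\vac
\]
is the conformal vector of the first fermion pair. Hence
\[
 D=\tfrac12h_0^2+\sum_{m>0}h_{-m}h_m
\]
is the diagonalisable operator measuring the conformal weight carried by $\phi^1$ and $\psi^1$ alone. Being built from currents, $D$ preserves $M$. So $M$ is the direct sum of its $D$-eigenspaces.

For $i\neq1$, the summands of $E^{i,1}_m=\sum_{r+s=m}\phi^i_r\psi^1_s$ shift the eigenvalue of $D$ by the distinct amounts $-s$. Therefore each $\phi^i_r\psi^1_s$ preserves $M$. Likewise each $\phi^1_r\psi^j_s$ with $j\neq1$ preserves $M$. Now use
\[
 [\phi^i_r\psi^k_{1/2},\,\phi^k_{-1/2}\psi^j_s]=\phi^i_r\psi^j_s\qquad(r+s\neq0,\quad k\neq i,j),
\]
with $k=1$ if $i,j\neq1$, and with $k=2$ if $i=j=1$. We conclude that $M$ is stable under all $\phi^i_r\psi^j_s$ with $r+s\neq0$.

Take $0\neq v\in M$ and a monomial of maximal length occurring in $v$. Differentiating with respect to all the factors of this monomial sends $v$ to a non-zero multiple of $\vac$. Since the monomial has charge zero, this operation is, up to sign, a product of operators $\phi^i_r\psi^j_s$ with $r,s>0$. So $\vac\in M$. The operators $\phi^i_r\psi^j_s$ with $r,s<0$ then produce all of $F^0$.
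\end{proof}

\subsection{The cohomology}
Let
\[
 C=\{v\in F^0\mid J_mv=0\text{ for }m>0\},\qquad\Omega=\{v\in C\mid Y_mv=0\text{ for }m>0\}.
\]
Both are graded subspaces, and $C$ is the commutant of $J$ in $F$, hence a vertex subalgebra. In the polynomial rings below, $m$ runs over the positive integers.

\begin{lemma}\label{heis}
The action of the negative modes of $J$ and $Y$ gives isomorphisms
\[
 F^0\cong\C[J_{-m},Y_{-m}]\otimes\Omega,\qquad C\cong\C[J_{-m}]\otimes\Omega,\qquad F^0\cong\C[Y_{-m}]\otimes C .
\]
Under the first of these, $J_m$ acts as $m\,\partial/\partial Y_{-m}$ for $m>0$.
\end{lemma}

\begin{proof}
This is the algebraic Stone--von Neumann theorem (cf.~\cite[Lemma~9.13]{KacI}); we recall the argument. List the pairs $(J_m/m,Y_{-m})$ and $(Y_m/m,J_{-m})$, $m>0$, as $(\partial_\nu,x_\nu)$. By~\eqref{pairing} and~\eqref{affine}, $[\partial_\nu,x_\nu]=1$ and all other commutators among these operators vanish. So $\partial_\nu$ acts by differentiation on $\C[x]\otimes\Omega$. Differentiating a relation down to a leading coefficient shows that $\C[x]\otimes\Omega\to F^0$ is injective.

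The $\partial_\nu$ lower the conformal weight, so in multi-index notation $P=\sum_\alpha(-x)^\alpha\partial^\alpha/\alpha!$ is a finite sum on each vector. One has $\partial_\nu P=0$ and $v=\sum_\alpha x^\alpha P\partial^\alpha v/\alpha!$, which gives surjectivity. The other two isomorphisms follow by taking the joint kernel of the $J_m$.
\end{proof}

Every element of $C$ is a cocycle, so taking cohomology classes defines a homomorphism of vertex algebras $\pi\colon C\to V^A$.

\begin{proposition}\label{brst}
The map $\pi$ restricts to a linear isomorphism $\Omega\to V^A$, and $\ker\pi=\sum_{m>0}J_{-m}C$. In particular, $V^A$ is concentrated in ghost number zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{heis} the complex is $S\otimes\Omega$, where $S$ is the free supercommutative algebra on $J_{-m},Y_{-m},\gb_{-m},\gc_{-m}$ for $m>0$. The differential acts only on $S$, as the odd derivation
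\[
 Q=\sum_{m>0}\Big(m\,\gc_{-m}\frac{\partial}{\partial Y_{-m}}+J_{-m}\frac{\partial}{\partial\gb_{-m}}\Big).
\]
Consider the odd derivation
\[
 \kappa=\sum_{m>0}\Big(\frac1m\,Y_{-m}\frac{\partial}{\partial\gc_{-m}}+\gb_{-m}\frac{\partial}{\partial J_{-m}}\Big).
\]
The derivation $[Q,\kappa]$ fixes every generator of $S$, so it multiplies each monomial by its length. Hence the cohomology of $S$ consists of the constants, and $\Omega\cong V^A$. Finally, $C=\Omega\oplus\sum_{m>0}J_{-m}C$ by Lemma~\ref{heis}, and $J_{-m}v=Q(\gb_{-m}v)$ is exact for $v\in C$.
\end{proof}

\subsection{Identification with $L_1(\psl_{n|n})$}

\begin{theorem}\label{thm1}
For $n\geq2$ there is an isomorphism of VOAs $V^A\cong L_1(\psl_{n|n})$, which sends the class of each current $x\in\sli_{n|n}$ to the corresponding current of $\psl_{n|n}$.
\end{theorem}

\begin{proof}
\emph{The currents generate $V^A$.} The modes of $\sli_{n|n}$ commute with those of $J$, so $A=U_-(\sli_{n|n})\vac$ is contained in $C$. By Proposition~\ref{irr} and the PBW theorem,
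\[
 F^0=U_-(\gl_{n|n})\vac=\C[Y_{-m}]\,A .
\]
Since $F^0\cong\C[Y_{-m}]\otimes C$, this forces $A=C$. By Proposition~\ref{brst}, $\pi$ is surjective and $\pi(J)=0$. So $V^A$ is a non-zero quotient of $V^1(\psl_{n|n})$.

\emph{$V^A$ is simple.} A non-zero element of $V^A$ has the form $\pi(v)$ with $v=v_0+\dots+v_d$, where $v_i\in\Omega$ has weight $i$ and $v_d\neq0$. By Proposition~\ref{irr}, $v_d$ generates $\vac$ under $\widehat{\gl}_{n|n}$. Order the positive modes to the right by PBW. As the remaining modes do not lower the weight, the graded space $U_+(\gl_{n|n})v_d$ must contain a non-zero vector of weight zero. Thus
\[
 u\,v_d=\vac
\]
for some $u\in U_+(\gl_{n|n})$ that lowers weights by exactly $d$. By PBW again,
\[
 U_+(\gl_{n|n})=U_+(\sli_{n|n})\oplus\sum_{m>0}U_+(\gl_{n|n})\,Y_m .
\]
The second summand kills $v_d\in\Omega$, so we may take $u\in U_+(\sli_{n|n})$. Since $uv_i=0$ for $i<d$, we get $u\,\pi(v)=\vac$. Every non-zero element therefore generates $V^A$ as a $\widehat{\psl}_{n|n}$-module, and $V^A\cong L_1(\psl_{n|n})$.

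\emph{The conformal vectors agree.} The currents are primary of weight one for both the conformal vector of $V^A$ and the Sugawara vector. So the modes of the difference $w$ of these two vectors commute with all $x_m$, and in particular $x_mw=0$ for $m\geq0$. As $w$ has weight two, it generates a proper submodule. Hence $w=0$.
\end{proof}

\section{Null vectors of $V^1(\psl_{n|n})$}

From now on $V=L_1(\psl_{n|n})$, which we identify with $C/\sum_{m>0}J_{-m}C$. We denote an element of $\psl_{n|n}$ and its class in $R_V$ by the same symbol. Only one family of relations is needed.

\begin{lemma}\label{null}
For all $i,j\neq1$ we have $E^{1,i}_{-1}E^{1,j}_{-1}\vac=0$ in $V$. Consequently $E^{1,i}E^{1,j}=0$ in $R_V$.
\end{lemma}

\begin{proof}
We compute in $F$, where $E^{1,j}_{-1}\vac=\phi^1_{-1/2}\psi^j_{-1/2}\vac$. This vector contains neither $\psi^1$ nor $\phi^i$, so it is killed by the positive modes of $\phi^1$ and $\psi^i$. Only the summand $r=s=-\frac12$ of $E^{1,i}_{-1}=\sum_{r+s=-1}\phi^1_r\psi^i_s$ remains. It gives zero because $\phi^1$ is odd, so that $(\phi^1_{-1/2})^2=0$.
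\end{proof}

\begin{remark}
The case $(i,j)=(2n-1,2n)$ is the singular vector $\chi$ of~\cite{FS}. Here its vanishing is read off from the free fields, and there is no need to check that it is singular.
\end{remark}

\section{Associated variety of $L_1(\psl_{n|n})$}

We prove the two inclusions in turn, using the coordinates of Section~\ref{sec:orbit}.

\begin{proposition}\label{upper}
$X_V\subseteq\{0\}\times\Obar$.
\end{proposition}

\begin{proof}
Lemma~\ref{null} with $i=j=2$ gives $(E^{1,2})^2=0$, so $E^{1,2}$ vanishes on $X_V$. The variety is $SL_n\times SL_n$-invariant and the conjugates of $E^{1,2}$ span $\s_+$. Hence $X_V\subseteq\{0\}\times\s_-^*$.

Now let $i,j,k,l>n$. Write $\xi^i=E^{1,i}$, an odd element of $R_V$, and $\delta^k=\{E^{k,1},\cdot\}$, an odd derivation of $R_V$. By~\eqref{Z} we have $\delta^k\xi^i=Z^{k,i}$, and by Lemma~\ref{null} we have $\xi^i\xi^j=0$. Therefore
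\begin{align*}
 0=\delta^l\delta^k(\xi^i\xi^j)&=\delta^l\big(Z^{k,i}\xi^j-\xi^iZ^{k,j}\big)\\
 &=Z^{k,i}Z^{l,j}-Z^{l,i}Z^{k,j}+(\delta^lZ^{k,i})\,\xi^j+\xi^i\,(\delta^lZ^{k,j}).
\end{align*}
Any $\lambda\in X_V$ kills the odd elements $\xi^i$ and $\xi^j$, and with them the last two terms. So all $2\times2$ minors of $Z(\lambda)$ vanish, and $Z(\lambda)\in\Obar$ by~\eqref{orbit}.
\end{proof}

\begin{proposition}\label{lower}
$\{0\}\times\Obar\subseteq X_V$.
\end{proposition}

\begin{proof}
Let $p,q\in\C^n$ satisfy $\sum_ip_iq_i=0$. Define an algebra homomorphism $\varepsilon\colon R_F\to\C$ by
\[
 \gamma^i\mapsto p_i,\qquad\beta^i\mapsto q_i,\qquad b^i,c^i\mapsto0 .
\]
The composite $C\to R_F\to\C$ kills $C_2(C)$, which contains $J_{-m}C$ for $m\geq2$. It also kills $J_{-1}C$, because $\varepsilon(J)=\sum_ip_iq_i=0$. It therefore descends to an algebra homomorphism $\lambda\colon R_V\to\C$, that is, to a point of $X_V$. By construction $\lambda$ vanishes on $\s_+$ and $\lambda(Z^{n+k,n+i})=p_kq_i$. Thus $Z(\lambda)=qp^T$, and by~\eqref{orbit} every point of $\Obar$ arises in this way.
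\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
Part (1) of Conjecture~\ref{conj} is Theorem~\ref{thm1}. Propositions~\ref{upper} and~\ref{lower} give
\[
 X_{L_1(\psl_{n|n})}=\{0\}\times\Obar
\]
as reduced closed subvarieties of $\s_+^*\times\s_-^*$. Both sides inherit their Poisson structure from this space, which proves part (2). The right-hand side has two symplectic leaves, so $L_1(\psl_{n|n})$ is quasi-lisse.
\end{proof}

\end{document}
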